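\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsthm,enumerate,tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vi}{\mathbf{i}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A contraction argument in Euclidean FPP]{A contraction argument in Euclidean first-passage percolation}
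\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_n$ be the passage time over distance $n$ in the Euclidean first-passage percolation model of Howard and Newman, and let $\mu$ be the time constant. Damron and Wang proved that if $T_n$ has stretched exponential concentration on a regular scale $\psi(n)$, then $\E T_n-\mu n\leq C_k\psi(n)\log^{(k)}n$ for every iterate $\log^{(k)}$ of the logarithm. Under the same assumptions, in every dimension $d\geq2$, we give a short proof that $\E T_n-\mu n\leq C\psi(n)$. We prolong each half of a geodesic slightly beyond its midpoint, and find that the best constant $A$ in such a bound satisfies $A\leq\rho A+C$ with $\rho<1$. The concentration and wandering theorems of Damron and Wang are not needed, and we recover them as consequences.
\end{abstract}

\maketitle

\section{Introduction}

Euclidean first-passage percolation (FPP), due to Howard and Newman \cite{HN97}, is defined from a number $\alpha>1$ and a Poisson process $Q$ of unit intensity in $\bR^d$, $d\geq2$. Write $q(\vx)$ for a point of $Q$ nearest to $\vx$. The passage time between $\vx,\vy\in\bR^d$ is
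\[
T(\vx,\vy)=\inf\Big\{\sum_{j=1}^{k}|\vq_j-\vq_{j-1}|^\alpha:\ k\geq 0,\ \vq_0,\dots,\vq_k\in Q,\ \vq_0=q(\vx),\ \vq_k=q(\vy)\Big\}.
\]
It is symmetric and obeys the triangle inequality, and its law depends only on $|\vx-\vy|$. For real $n\geq0$ put $T_n=T(\vzero,n\ve_1)$ and $h(n)=\E T_n$. The function $h$ is subadditive, so $h(n)/n$ converges to a \emph{time constant} $\mu$, and $h(n)\geq\mu n$.

The error $T_n-\mu n$ has a random part $T_n-h(n)$ and a nonrandom part $h(n)-\mu n$, and one would like to bound the second by the first. Suppose that the random part has stretched exponential tails on a scale $\psi(n)$. The main theorem of Damron and Wang \cite{DW} says that, for each $k\geq1$ and all large $n$,
\begin{equation}\label{eq:DW}
\mu n\leq\E T_n\leq\mu n+C_k\,\psi(n)\,(\log^{(k)}n)^{1/\kappa_1},
\end{equation}
where $\kappa_1$ is the tail exponent and $\log^{(k)}$ is the $k$-fold logarithm. Our purpose is to give a simpler proof, which also removes the logarithmic factor. The only results that it takes from the literature are that $0<\mu<\infty$ \cite{HN97}, and that almost surely each $T(\vx,\vy)$ is attained by a unique path, the \emph{geodesic} $M(\vx,\vy)\subset Q$ \cite[Proposition~1.1]{HN01}.

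\subsection{Background}

The following theorem shows that one may take $\psi(n)=\sqrt n$.

\begin{thm}[\cite{HN01}, Theorem 2.1]\label{thm:HN}
Let $\kappa_1=\min\{1,d/\alpha\}$ and $\kappa_2=1/(4\alpha+3)$. For some $C_0,C_1>0$,
\[
\pr\big(|T_n-\E T_n|>\lambda\sqrt n\big)\leq C_1\exp(-C_0\lambda^{\kappa_1})\qquad(n\geq1,\ 0\leq\lambda\leq C_0n^{\kappa_2}).
\]
\end{thm}

Howard and Newman deduced that $h(n)-\mu n\leq C\sqrt n(\log n)^{1/\kappa_1}$, an analogue of Alexander's lattice bound \cite{Al97}. They cut a geodesic in the middle to compare $h(2n)$ with $2h(n)$, and the logarithm pays for a union bound over the position of the cut. Damron and Wang lower this cost by an induction on $k$. It proves \eqref{eq:DW} jointly with two uniform concentration estimates and a bound on the wandering of geodesics.

Bounds without a logarithm have since appeared in related settings. Alexander \cite[Theorem~1.5]{Al24} proved one for a class of isotropic random graphs, assuming exponential tails. His route passes through a uniform lower tail estimate, a wandering estimate and a coarse-graining scheme. The preprint \cite{BSS23} of Basu, Sidoravicius and Sly gives a multi-scale argument that $h(n)-\mu n$ has the order of the standard deviation in planar models, including this one (but see \cite[Sections~1.4--1.5]{ABR} for reported gaps). Armstrong and Bou-Rabee \cite{ABR} bound the nonrandom part for metrics with a bounded isotropic density, within an induction that also improves the scale of concentration. They need a small constant, and obtain it from a long row of independent slabs, using continuity in the endpoints, a bound on sums along random sequences of cubes, and the estimate of Howard and Newman.

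We return to a single cut, and use two known devices. The first is \emph{chaining}, which bounds the passage times from a point to a whole cube from above. The second is \emph{prolongation}, which turns such upper bounds into lower bounds through $T(\va,\vq)\geq T(\va,\vz)-T(\vq,\vz)$, with $\vz$ a fixed point beyond the cube containing $\vq$. Both were used for last-passage percolation in \cite{BSS14}, and the dyadic construction in our Lemma~\ref{lem:chain} is that of \cite[Lemma~4.1]{ABR}. As in \cite{NP95,HN01}, curvature of the limit shape makes distant cuts expensive.

Alexander notes in \cite[Remark~1.8]{Al24} that the strategy of \cite{BSS14} cannot be transferred directly to FPP, because it needs the bound on $h(n)-\mu n$ as an input. Our contribution is the observation that this circular dependence is a \emph{contraction}. Suppose that $h(t)-\mu t\leq A\psi(t)$ for all $t$. Prolong each half of a geodesic by about $\eps n$, so that each covers distance exactly $n$. The two prolongations contribute only $CA\psi(\eps n)$ to the nonrandom error, and all the random errors are independent of $A$. This gives
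\[
2\big(h(n)-\mu n\big)\leq A\psi(2n)+CA\psi(\eps n)+C_\eps\psi(n).
\]
The ratio $\psi(2n)/\psi(n)$ is bounded away from $2$, so for small $\eps$ the best constant satisfies $A\leq\rho A+C$ with $\rho<1$. To know that $A$ is finite, we first replace $\mu$ by a slightly larger slope. The proof therefore needs no induction, no independence between regions and no preliminary rate of convergence. The only wandering bound it uses is $o(n)$.

\medskip
\textbf{Notation:} Vectors are in bold, $|\cdot|$ is the Euclidean norm, and $\vx=(x_1,\vx_2)\in\bR\times\bR^{d-1}$. Cubes are closed and parallel to the axes. We write $\|X\|_p=(\E|X|^p)^{1/p}$. The positive constants $c,C$ may change between occurrences. Unless we say otherwise, they depend only on $d$, $\alpha$, $\psi$ and the constants in the two assumptions below.

\section{Main results}

Fix a function $\psi:(0,\infty)\to(0,\infty)$. Our standing hypotheses are those of \cite{DW}.

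\begin{ass}\label{ass:conc}
For some positive $C_0,C_1,\kappa_1,\kappa_2$,
\[
\pr\big(|T_n-\E T_n|>\lambda\psi(n)\big)\leq C_1\exp(-C_0\lambda^{\kappa_1})\qquad(n\geq1,\ 0\leq\lambda\leq C_0n^{\kappa_2}).
\]
\end{ass}

\begin{ass}\label{ass:psi}
For some $n_0>0$, $C_2>1$ and $\kappa_3\in(0,1/2)$, the function $\psi$ increases on $[n_0,\infty)$ and
\[
s^{-(1-\kappa_3)}\psi(n)\leq\psi(n/s)\leq C_2s^{-\kappa_3}\psi(n)\qquad(n\geq n_0,\ 1\leq s\leq\sqrt n).
\]
\end{ass}

\begin{thm}\label{thm:main}
There is a constant $C$ such that, for all large $n$,
\[
\mu n\leq\E T_n\leq\mu n+C\psi(n).
\]
\end{thm}

This contains \eqref{eq:DW}, which is \cite[Theorem~2.5]{DW}, for every $k$. With Theorem~\ref{thm:HN} it gives $\E T_n\leq\mu n+C\sqrt n$ unconditionally.

The other three theorems of \cite{DW} can be deduced afterwards. To state them, put
\[
\Delta=\sqrt{n\psi(n)},\qquad\beta=\frac1{2\kappa_1},\qquad\gamma=\frac1{\kappa_1\kappa_3},
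\]
and define, for $t\geq1$ and $\lambda\in\bR$,
\[
\cB_t=\{\vx:|x_1|\leq\psi(n),\ |\vx_2|\leq t^{-\beta-\gamma}\Delta\},\qquad
\cB_t'=n\ve_1+\cB_t,\qquad
L(\lambda)=\{\vx:|x_1-\lambda|\leq\psi(n)\}.
\]

\begin{thm}\label{thm:cons}
For each $r>0$ there is a constant $D$ with the following property. If $n$ is large, $1\leq t\leq\log n$ and $0\leq\lambda\leq n$, then each of these statements holds with probability at least $1-De^{-rt}$.
\begin{enumerate}[\upshape(i)]
\item $|T(\vx,\vy)-\E T(\vx,\vy)|\leq Dt^{1/\kappa_1}\psi(n)$ for all $\vx\in\cB_1$ and $\vy\in\cB_1'$.
\item For all $\vx\in\cB_1$ and $\vy\in\cB_1'$, the set $M(\vx,\vy)\cap L(\lambda)$ lies within $Dt^\beta\Delta$ of the segment $[\vzero,n\ve_1]$.
\item $|T(\vx,\vy)-T(\vx',\vy')|\leq D\psi(n)$ for all $\vx,\vx'\in\cB_t$ and $\vy,\vy'\in\cB_t'$.
\end{enumerate}
\end{thm}

Theorems 2.4 and 2.6 of \cite{DW} follow from (i) and (ii) with $t=\log^{(k)}n$, and their Theorem~2.3 follows from (iii) with $t=\log^{(k-1)}n$. The factor $D$ in the probability is absorbed by increasing $r$.

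\medskip
\textbf{Organization of the paper:} Section~\ref{sec:prelim} contains two routine estimates. Sections~\ref{sec:chain} and~\ref{sec:contract} prove Theorem~\ref{thm:main}. Section~\ref{sec:cons}, which plays no part in that proof, derives Theorem~\ref{thm:cons}.

\section{Preliminary Results}\label{sec:prelim}

The theorems concern large $n$. We may therefore take $n_0\geq4$ and redefine $\psi$ to equal $\psi(n_0)$ on $[0,n_0]$, using Assumption~\ref{ass:conc} only for $n\geq n_0$. With $\kappa=\kappa_3/2$, we then have
\begin{equation}\label{eq:psi}
\psi(2t)\leq2^{1-\kappa}\psi(t)\quad(t\geq0),\qquad\psi(s)\leq C(s/t)^\kappa\psi(t)\quad(1\leq s\leq t).
\end{equation}
Both bounds come from Assumption~\ref{ass:psi}; when $s<\sqrt t$, use $\psi(s)\leq\psi(\sqrt t)\leq Ct^{-\kappa}\psi(t)$. In particular $ct^\kappa\leq\psi(t)\leq Ct^{1-\kappa}$ for $t\geq1$, so $\psi(n)/\Delta$ and $\Delta/n$ are $O(n^{-\kappa/2})$.

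The function $R(\vx)=|q(\vx)-\vx|$ is $1$-Lipschitz, and $\pr(R(\vx)>s)=e^{-cs^d}$. A path with one step gives $T(\vx,\vy)\leq(2|\vx-\vy|+2R(\vx))^\alpha$. Hence, with $Y(\vx)=(2d+2R(\vx))^\alpha$ and $p\geq1$,
\begin{equation}\label{eq:crude}
\|T_t\|_p\leq C(t+p)^\alpha,\qquad\|Y(\vx)\|_p\leq Cp^\alpha,\qquad T(\vx,\vy)\leq Y(\vx)\ \text{ if }|\vx-\vy|\leq d.
\end{equation}

We first turn the tail bound into a moment bound.

\begin{lem}\label{lem:moment}
There is a constant $b\geq\alpha$ such that, for all $t\geq0$ and $p\geq1$,
\[
\|T_t-h(t)\|_p\leq Cp^{1/\kappa_1}\psi(t)+Cp^b.
\]
\end{lem}

\begin{proof}
For $t<n_0$ this follows from \eqref{eq:crude}. Otherwise let $X=|T_t-h(t)|$ and $E=\{X>C_0t^{\kappa_2}\psi(t)\}$. The variable $X\mathbf 1_{E^c}$ obeys the bound of Assumption~\ref{ass:conc} for every $\lambda\geq0$, so its $L^p$ norm is at most $Cp^{1/\kappa_1}\psi(t)$. By Cauchy--Schwarz,
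\[
\|X\mathbf 1_E\|_p\leq\|X\|_{2p}\,\pr(E)^{1/(2p)}\leq C(t+p)^\alpha\exp(-ct^{\kappa_1\kappa_2}/p)\leq Cp^b,
\]
where $b=\alpha\max\{1,1/(\kappa_1\kappa_2)\}$.
\end{proof}

The next lemma is standard (compare \cite[Theorem~2.4 and Lemma~5.2]{HN01}). Its proof uses nothing about the rate at which $h(t)/t$ converges.

\begin{lem}\label{lem:geo}
Fix $\delta,r>0$ and let $n$ be large. With probability at least $1-n^{-r}$, every geodesic $M(\vx,\vy)$ with $\vx\in\cB_1$ and $\vy\in\cB_1'$ stays within $\delta n$ of $[\vzero,n\ve_1]$ and meets $L(\lambda)$ for all $\lambda\in[\psi(n),n-\psi(n)]$.
\end{lem}

\begin{proof}
Fix a small $\theta>0$ and a large $p$. Let $\vx,\vz\in\bZ^d$ with $|\vx|\leq3n$, and put $N=n+|\vz|$. By Lemma~\ref{lem:moment} and Markov's inequality, $|T(\vx,\vz)-\E T(\vx,\vz)|+Y(\vx)+Y(\vz)$ exceeds $\theta N/2$ with probability $O(N^{-\kappa p})$. These probabilities sum to $O(n^{2d-\kappa p})$. Now round arbitrary points to $\bZ^d$, and use \eqref{eq:crude} and $h(t)=\mu t+o(t)$. With probability $1-o(n^{-r})$, we obtain
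\[
\big|T(\vx,\vz)-\mu|\vx-\vz|\big|\leq\theta(n+|\vz|)\qquad\text{for all }\vx,\vz\in\bR^d\text{ with }|\vx|\leq2n.
\]
By another union bound we may also suppose that $R(\vz)\leq n^{\kappa/2}$ whenever $|\vz|\leq2n$.

Let $\vq$ lie on one of the geodesics in question. Then $T(\vx,\vq)+T(\vy,\vq)=T(\vx,\vy)$, so $|\vq|+|\vq-n\ve_1|\leq n+C\theta(n+|\vq|)$. For small $\theta$, this forces $|\vq|\leq2n$ and places $\vq$ within $\delta n$ of $[\vzero,n\ve_1]$. If a step of the geodesic has length $s$ and midpoint $\vz$, comparison with the detour through $q(\vz)$ gives $s^\alpha\leq2(s/2+R(\vz))^\alpha$. As $\alpha>1$, it follows that $s\leq CR(\vz)\leq\psi(n)$. The geodesic starts in $\{x_1\leq2\psi(n)\}$ and ends in $\{x_1\geq n-2\psi(n)\}$, so it meets each of the slabs.
\end{proof}

\section{The Chaining Step}\label{sec:chain}

Put $p_0=2d/\kappa$. Call a pair $(\nu,A)\in[\mu,2\mu]\times[0,\infty)$ \emph{admissible} if
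\[
h(t)\leq\nu t+A\psi(t)\qquad\text{for all }t\geq0.
\]
What matters in the next lemma is that neither $C$ nor $Z$ depends on this pair.

\begin{lem}\label{lem:chain}
Let $K$ be a cube of side $w$ centered at $\vz+\ell\vu$, where $\vz\in\bR^d$, $|\vu|=1$ and $\ell\geq\max\{2,\sqrt d\,w\}$. There is a random variable $Z\geq0$ such that, for all admissible $(\nu,A)$ and all $\vy\in K$,
\[
T(\vz,\vy)\leq\nu\,(\vy-\vz)\cdot\vu+Cw^2/\ell+CA\psi(\ell)+Z,
\]
and $\|Z\|_p\leq Cp^{1/\kappa_1}\psi(\ell)+Cp^b\ell^{\kappa/2}$ for $p\geq p_0$. In particular, $\|Z\|_{p_0}\leq C\psi(\ell)$.
\end{lem}

\begin{proof}
We may take $\vz=\vzero$. A vertex $\vv$ of $K$ is at distance $\sqrt d\,w/2\leq\ell/2$ from $\ell\vu$, so
\begin{equation}\label{eq:vertex}
|\vv|\leq2\ell,\qquad|\vv|-\vv\cdot\vu=\frac{|\vv|^2-(\vv\cdot\vu)^2}{|\vv|+\vv\cdot\vu}\leq\frac{dw^2}{\ell}.
\end{equation}
By binary expansion in each coordinate, every $\vy\in K$ can be written as $\sum_{j\geq1}2^{-j}\vv_j$ with vertices $\vv_j$ of $K$. Let $\vy_0=\vzero,\vy_1,\vy_2,\dots$ be the partial sums, and let $J=\lceil\log_2\ell\rceil$, so that $|\vy-\vy_J|\leq2$. As $\vy$ varies, the pair $(\vy_{j-1},\vy_j)$ takes at most $2^{dj}$ values. Taking maxima over these values, set
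\[
Z=\sum_{j=1}^J\max\big|T(\vy_{j-1},\vy_j)-\E T(\vy_{j-1},\vy_j)\big|+\max Y(\vy_J).
\]
For $j\leq J$, \eqref{eq:psi} gives $\psi(2^{-j}|\vv_j|)\leq\psi(2^{1-j}\ell)\leq C2^{-\kappa j}\psi(\ell)$. By the triangle inequality and admissibility,
\[
T(\vzero,\vy)\leq\sum_{j=1}^Jh(2^{-j}|\vv_j|)+Z\leq\nu\sum_{j\geq1}2^{-j}|\vv_j|+CA\psi(\ell)+Z.
\]
The last sum is at most $\vy\cdot\vu+dw^2/\ell$ by \eqref{eq:vertex}, which proves the first claim.

For any random variables, $\|\max_{i\leq N}|X_i|\,\|_p\leq N^{1/p}\max_i\|X_i\|_p$. Since $2^{dj/p}\leq2^{\kappa j/2}$ for $p\geq p_0$, Lemma~\ref{lem:moment} and \eqref{eq:crude} give
\[
\|Z\|_p\leq C\sum_{j=1}^J2^{\kappa j/2}\big(p^{1/\kappa_1}2^{-\kappa j}\psi(\ell)+p^b\big)\leq Cp^{1/\kappa_1}\psi(\ell)+Cp^b\ell^{\kappa/2}.\qedhere
\]
\end{proof}

\section{The Contraction Step}\label{sec:contract}

We now show that a large admissible constant can be improved. In this section $C$ does not depend on $\eps$, $\nu$ or $A$, and the meaning of ``large $n$'' depends on $\eps$ but not on $\nu$ or $A$.

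\begin{lem}\label{lem:contract}
For each $\eps\in(0,1/2)$ there is $n_1(\eps)$ such that, for all admissible $(\nu,A)$ and all $n\geq n_1(\eps)$,
\[
\frac{h(n)-\nu n}{\psi(n)}\leq(2^{-\kappa}+C\eps^\kappa)A+\frac C\eps.
\]
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[gray] (0,-0.3)--(0,2);
\draw[gray] (-5,0)--(5,0);
\draw[fill=gray!15] (-0.35,0.85) rectangle (0.35,1.55);
\draw[dotted] (-5,0)--(1.75,1.62);
\draw[dotted] (5,0)--(-1.75,1.62);
\draw[thick] plot[smooth] coordinates {(-5,0) (-3.5,0.15) (-2,0.35) (-1,0.7) (0.15,0.95) (1.2,0.6) (2.4,0.4) (3.6,0.12) (5,0)};
\draw[thick,dashed] (-1.75,1.62)--(0.15,0.95)--(1.75,1.62);
\fill (-5,0) circle (1.6pt) node[left] {$\va_-$};
\fill (5,0) circle (1.6pt) node[right] {$\va_+$};
\fill (1.75,1.62) circle (1.6pt) node[right] {$\vz_-$};
\fill (-1.75,1.62) circle (1.6pt) node[left] {$\vz_+$};
\fill (0.15,0.95) circle (1.6pt);
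\node at (0.22,0.62) {$\vq$};
\node at (0.35,1.8) {$K_{\vi}$};
\end{tikzpicture}
\caption{The geodesic from $\va_-$ to $\va_+$ is cut at $\vq$. Its halves are prolonged (dashed) to points $\vz_\pm$ that depend only on the cube $K_{\vi}$ and satisfy $|\vz_\pm-\va_\pm|=n$.}
\label{fig:cut}
\end{figure}

\begin{proof}
Put $m=(1-\eps)n$ and $\va_\pm=\pm m\ve_1$. Let $I$ be the set of $\vi\in\{0\}\times\bZ^{d-1}$ with $\Delta|\vi|\leq\eps n/2$, and let $K_\vi$ be the cube of side $\Delta$ centered at $\Delta\vi$. Apply Lemma~\ref{lem:geo}, after a translation, at distance $2m$ with $\delta=\eps/8$ and $\lambda=m$. For large $n$ it shows that $M(\va_-,\va_+)$ meets $\bigcup_{\vi\in I}K_\vi$ with probability greater than $1/2$.

Fix $\vi\in I$ and define (see Figure~\ref{fig:cut})
\[
\vx=\Delta\vi,\qquad s=|\vx-\va_\pm|=\sqrt{m^2+|\vx|^2},\qquad\vu_\pm=\frac{\vx-\va_\pm}s,\qquad\vz_\pm=\va_\pm+n\vu_\pm.
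\]
If $\vq\in M(\va_-,\va_+)\cap K_\vi$, then $T(\va_-,\vq)+T(\va_+,\vq)=T(\va_-,\va_+)$, and so
\begin{equation}\label{eq:cross}
T(\va_-,\vz_-)+T(\va_+,\vz_+)\leq T(\va_-,\va_+)+T(\vz_-,\vq)+T(\vz_+,\vq).
\end{equation}
The center of $K_\vi$ is $\vz_\pm-\ell\vu_\pm$, where $\ell=n-s\in[\eps n/2,\eps n]$. For large $n$, Lemma~\ref{lem:chain} and \eqref{eq:psi} provide $Z_\pm\geq0$ with $\|Z_\pm\|_{p_0}\leq C\psi(n)$ such that, for all $\vq\in K_\vi$,
\begin{equation}\label{eq:prolong}
T(\vz_\pm,\vq)\leq\nu\,(\vz_\pm-\vq)\cdot\vu_\pm+C(\eps^{-1}+\eps^\kappa A)\psi(n)+Z_\pm.
\end{equation}
We add the two linear terms. Here $\vu_-+\vu_+=2\vx/s$ and $n/2\leq s\leq n$. Also $2(s-m)\geq|\vx|^2/s$, and $2(\vx-\vq)\cdot\vx\leq\sqrt d\,\Delta|\vx|\leq(d\Delta^2+|\vx|^2)/2$. Therefore
\begin{equation}\label{eq:curv}
\begin{split}
\sum_\pm(\vz_\pm-\vq)\cdot\vu_\pm&=2(n-s)+\frac{2(\vx-\vq)\cdot\vx}s\\
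&\leq2(n-m)+\frac{d\Delta^2-|\vx|^2}{2s}\leq2(n-m)+\Big(d-\frac{|\vi|^2}2\Big)\psi(n).
\end{split}
\end{equation}
Collect the random errors in
\[
W_\vi=|T(\va_-,\va_+)-h(2m)|+\sum_\pm\big(|T(\va_\pm,\vz_\pm)-h(n)|+Z_\pm\big).
\]
By \eqref{eq:cross}--\eqref{eq:curv}, whenever the geodesic meets $K_\vi$ we have
\begin{equation}\label{eq:key}
2h(n)\leq h(2m)+2\nu(n-m)+C(\eps^{-1}+\eps^\kappa A)\psi(n)+\Big[W_\vi-\frac\mu2|\vi|^2\psi(n)\Big].
\end{equation}

By Lemma~\ref{lem:moment}, $\|W_\vi\|_{p_0}\leq C\psi(n)$. So the probability that the bracket in \eqref{eq:key} exceeds $\Lambda\psi(n)$ for some $\vi\in I$ is at most
\[
\sum_{\vi\in\{0\}\times\bZ^{d-1}}\Big(\frac C{\Lambda+\mu|\vi|^2/2}\Big)^{p_0}.
\]
As $2p_0>d-1$, this is less than $1/2$ for a large constant $\Lambda$. Hence there is an outcome in which the geodesic meets a cube whose bracket is at most $\Lambda\psi(n)$. Use \eqref{eq:key} for this outcome, insert $h(2m)\leq2\nu m+2^{1-\kappa}A\psi(n)$, and divide by $2\psi(n)$.
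\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps$ so small that the coefficient $\rho=2^{-\kappa}+C\eps^\kappa$ in Lemma~\ref{lem:contract} is less than $1$. For $\nu\in(\mu,2\mu]$ put
\[
A_\nu=\sup_{t\geq0}\frac{h(t)-\nu t}{\psi(t)}\geq0.
\]
This is finite, since $h$ is locally bounded and $h(t)<\nu t$ for large $t$. Thus $(\nu,A_\nu)$ is admissible. Bound the ratio by Lemma~\ref{lem:contract} for $t\geq n_1(\eps)$ and by \eqref{eq:crude} for $t<n_1(\eps)$. This gives $A_\nu\leq\rho A_\nu+C'$, with $C'$ independent of $\nu$. Consequently
\[
h(t)\leq\nu t+\frac{C'}{1-\rho}\,\psi(t)\qquad\text{for all }t\geq0,
\]
and the theorem follows on letting $\nu\downarrow\mu$.
\end{proof}

\section{Concentration and Wandering}\label{sec:cons}

We have shown that $(\mu,C)$ is admissible. The strategy of \cite{BSS14} is therefore available, and it gives a two-sided bound between cubes.

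\begin{lem}\label{lem:cubes}
Let $K,K'$ be cubes of side $w$ whose centers are at distance $\ell\geq\max\{4,2\sqrt d\,w\}$, and let $p_0\leq p\leq(\log\ell)^2$. With probability at least $1-e^{-p}$,
\[
\big|T(\vx,\vy)-\mu|\vx-\vy|\big|\leq Cw^2/\ell+Cp^{1/\kappa_1}\psi(\ell)\qquad\text{for all }\vx\in K,\ \vy\in K'.
\]
\end{lem}

\begin{proof}
Take the centers to be $\vzero$ and $\ell\vu$, and put $\vz_j=(j-\frac12)\ell\vu$ for $j=0,1,2$. The function $S(\vx,\vy)=T(\vx,\vy)-\mu(\vy-\vx)\cdot\vu$ obeys the triangle inequality, so
\[
S(\vz_0,\vz_2)-S(\vz_0,\vx)-S(\vy,\vz_2)\leq S(\vx,\vy)\leq S(\vx,\vz_1)+S(\vz_1,\vy).
\]
Lemma~\ref{lem:chain}, with direction $\vu$ or $-\vu$, bounds each of $S(\vz_0,\vx)$, $S(\vy,\vz_2)$, $S(\vx,\vz_1)$ and $S(\vz_1,\vy)$ from above. Moreover $S(\vz_0,\vz_2)\geq T(\vz_0,\vz_2)-h(2\ell)$, to which Lemma~\ref{lem:moment} applies. Since $p^b\ell^{\kappa/2}\leq C\psi(\ell)$, we get $|S|\leq Cw^2/\ell+W$ on $K\times K'$, where $\|W\|_p\leq Cp^{1/\kappa_1}\psi(\ell)$. To finish, note that $\pr(W>e\|W\|_p)\leq e^{-p}$ and that $0\leq|\vx-\vy|-(\vy-\vx)\cdot\vu\leq dw^2/\ell$, as in \eqref{eq:vertex}.
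\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Constants may now depend on $r$. Put $p=p_0+(r+1)t$, so that $p\leq Ct\leq C\log n$. Call an event \emph{likely} if it fails with probability at most $Ce^{-rt}$. The event of Lemma~\ref{lem:geo} with $\delta=1$ is likely, and we work on it.

\smallskip
(i) Apply Lemma~\ref{lem:cubes} with $\ell=n$ and $w=2\Delta$, and use Theorem~\ref{thm:main} to replace $\mu|\vx-\vy|$ by $\E T(\vx,\vy)$.

\smallskip
(ii) Let $\va=-n\ve_1$ and $\va'=2n\ve_1$. For $\vx\in\cB_1$ and $\vy\in\cB_1'$, each of $|\va-\vx|$, $|\vx-\vy|$ and $|\vy-\va'|$ is at most $n+C\psi(n)$. By three applications of Lemma~\ref{lem:cubes}, it is likely that for all such $\vx,\vy$ and all $\vq\in M(\vx,\vy)$,
\begin{equation}\label{eq:up}
T(\va,\vq)+T(\vq,\va')\leq T(\va,\vx)+T(\vx,\vy)+T(\vy,\va')\leq3\mu n+Cp^{1/\kappa_1}\psi(n).
\end{equation}
Every such $\vq$ has $|\vq_2|\leq n$. Cover $\{\vq\in L(\lambda):|\vq_2|\leq n\}$ by the cubes of side $\Delta$ centered at $(\lambda,\Delta\vi)$, where $\vi\in\bZ^{d-1}$ and $\Delta|\vi|\leq2n$. Apply Lemma~\ref{lem:cubes} between cube $\vi$ and the cubes centered at $\va$ and $\va'$, with $p_\vi=p+d\log(1+|\vi|)$ in place of $p$. Since $\sum_\vi e^{-p_\vi}\leq Ce^{-p}$, it is likely that for every $\vi$, and every $\vq$ in cube $\vi$ with $|\vq_2|\leq n$,
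\[
T(\va,\vq)+T(\vq,\va')+Cp_\vi^{1/\kappa_1}\psi(n)\geq\mu\sqrt{9n^2+4|\vq_2|^2}\geq3\mu n+\frac{\mu|\vq_2|^2}{2n}.
\]
For $\vq\in M(\vx,\vy)\cap L(\lambda)$, comparison with \eqref{eq:up} shows that $\xi=|\vq_2|/\Delta$ satisfies $\xi^2\leq C(p+\log(2+\xi))^{1/\kappa_1}$. Hence $\xi\leq Ct^\beta$. The distance from $\vq$ to $[\vzero,n\ve_1]$ is at most $|\vq_2|+\psi(n)$, so (ii) follows.

\smallskip
(iii) We reroute geodesics near their endpoints, as in \cite[Section~5.1]{DW}. Put $\ell=nt^{-\gamma}/2$. By (ii) and Lemma~\ref{lem:geo}, it is likely that every geodesic from $\cB_t$ to $\cB_t'$ meets
\[
\Sigma=\{\vq\in L(\ell):|\vq_2|\leq Ct^\beta\Delta\}.
\]
Cover each of $\cB_t$ and $\Sigma$ by at most $Ct^C$ cubes of side $w=\sqrt{\ell\psi(n)}$ that meet it. The distances between centers from the two families lie in $[\ell/2,2\ell]$. Assumption~\ref{ass:psi} gives $\psi(2\ell)\leq Ct^{-1/\kappa_1}\psi(n)$. By Lemma~\ref{lem:cubes} and a union bound, it is therefore likely that
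\[
\big|T(\vx,\vq)-\mu|\vx-\vq|\big|\leq C\psi(n)\qquad\text{for all }\vx\in\cB_t,\ \vq\in\Sigma.
\]
For $\vq\in\Sigma$, the gradient of $\vx\mapsto|\vx-\vq|$ on the convex set $\cB_t$ has transverse component at most $Ct^\beta\Delta/\ell$. This function thus varies over $\cB_t$ by at most $2\psi(n)+Ct^{-\gamma}\Delta^2/\ell\leq C\psi(n)$. Given $\vx,\vx'\in\cB_t$ and $\vy\in\cB_t'$, choose $\vq\in M(\vx,\vy)\cap\Sigma$. Then
\[
T(\vx',\vy)-T(\vx,\vy)\leq T(\vx',\vq)-T(\vx,\vq)\leq C\psi(n).
\]
The roles of $\vx$ and $\vx'$ can be exchanged, and the same argument with $L(n-\ell)$ handles a change of the other endpoint. This proves (iii).
\end{proof}

\begin{thebibliography}{9}

\bibitem{Al97}
K.~S. Alexander, \emph{Approximation of subadditive functions and convergence rates in limiting-shape results}, Ann. Probab. \textbf{25} (1997), 30--55.

\bibitem{Al24}
K.~S. Alexander, \emph{Uniform fluctuation and wandering bounds in first passage percolation}, Electron. J. Probab. \textbf{29} (2024), 1--86. Numbering as in arXiv:2011.07223.

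\bibitem{ABR}
S.~Armstrong and A.~Bou-Rabee, \emph{Fluctuation bounds for rotationally invariant first-passage percolation}, preprint (2026), arXiv:2610.42124.

\bibitem{BSS14}
R.~Basu, V.~Sidoravicius and A.~Sly, \emph{Last passage percolation with a defect line and the solution of the slow bond problem}, preprint (2014), arXiv:1408.3464.

\bibitem{BSS23}
R.~Basu, V.~Sidoravicius and A.~Sly, \emph{Rotationally invariant first passage percolation: concentration and scaling relations}, preprint (2023), arXiv:2312.14143.

\bibitem{DW}
M.~Damron and X.~Wang, \emph{Entropy reduction in Euclidean first-passage percolation}, Electron. J. Probab. \textbf{21} (2016), no.~65, 1--23. Numbering as in arXiv:1605.06665.

\bibitem{HN97}
C.~D. Howard and C.~M. Newman, \emph{Euclidean models of first-passage percolation}, Probab. Theory Related Fields \textbf{108} (1997), 153--170.

\bibitem{HN01}
C.~D. Howard and C.~M. Newman, \emph{Geodesics and spanning trees for Euclidean first-passage percolation}, Ann. Probab. \textbf{29} (2001), 577--623.

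\bibitem{NP95}
C.~M. Newman and M.~S.~T. Piza, \emph{Divergence of shape fluctuations in two dimensions}, Ann. Probab. \textbf{23} (1995), 977--1005.

\end{thebibliography}

\end{document}
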